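\documentclass[12pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{as}{Assumption}
\newtheorem{cond}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tl}{\underline{\theta}}
\newcommand{\tu}{\bar{\theta}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\de}{\,\mathrm{d}}

\title{Optimal Auction Design with Securities\\ and Limited Liability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the revenue-maximizing mechanism in the security-bid auction model of DeMarzo, Kremer, and Skrzypacz (2005), without requiring symmetry, efficiency, or an ordered family of securities. Types are independent and arbitrarily distributed, and income satisfies two standard total positivity conditions. In an optimal auction, no cash changes hands and the winner issues at most two call options, on terms set by his own bid. We give a formula for the least information rents, a necessary and sufficient virtual-value condition for the allocation, and the exact condition under which one call suffices. With many symmetric bidders and multiplicative income, a first-price call auction with a reserve is exactly optimal under an increasing hazard rate. Likelihood-ratio ordering alone does not make call options optimal. (JEL D44, D82, G32)
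\end{abstract}

\section{Introduction}

In its 1979 Beaufort Sea lease sale, the State of Alaska asked bidders on several tracts to name the share of net profits that they would hand over. The winner financed development, and profit-share payments were to begin once that outlay had been recovered. The State was thus being paid, in part, with something like a call option on the field.

DeMarzo, Kremer, and Skrzypacz (2005), hereafter DKS, provide the standard model of such sales. The winner must invest, and the seller cannot reimburse him. DKS show that steeper securities raise more revenue, and that a first-price auction with call options is best within a class of symmetric, efficient auctions. This does not tell the seller what to do if bidders differ, or if she can withhold the asset, randomize, charge fees, or assign different kinds of securities to different bids. For cash auctions, Myerson (1981) answers these questions. Ball and Pekkarinen (2026) answer them for contingent payments when the obstacle to full extraction is the cost of auditing. They set aside the limited liability friction of DKS.

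This paper solves the design problem with that friction. Two obstacles block Myerson's method. First, the best means of payment is itself informationally sensitive. Leaving more rent to one type requires a higher strike, which is worth even more to higher types. Rents compound, and revenue is not linear in the allocation. Second, single crossing fails. A bid that wins rarely but has a high strike appeals to weak bidders, who cannot afford a low strike. It can also appeal to very strong bidders, who value the upside. Nonlocal incentive constraints can therefore bind, even with lognormal or exponential income.

We overcome both obstacles in Theorem~\ref{thm:rent}. Every increasing allocation rule has a least rent function, given by an explicit formula. A single menu attains it for all types at once, using at most two call options per type. Theorem~\ref{thm:main} shows that these menus are optimal among all mechanisms, for arbitrary type distributions, and that the allocation solves a concave program. Theorem~\ref{thm:dual} characterizes its solutions by virtual values.

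We then ask how far the conclusions of DKS extend. One call option suffices for all type distributions and all rivals if and only if a single-crossing condition holds (Theorem~\ref{thm:one}). In that case the virtual value is an explicit function of the strikes. For multiplicative income and an increasing hazard rate of types, a first-price call auction with a reserve is optimal among all mechanisms once there are enough symmetric bidders (Corollary~\ref{cor:fpa}). Unlike Myerson's reserve, this reserve depends on the number of bidders (Corollary~\ref{cor:cs}). Finally, the likelihood-ratio order that drives the DKS ranking is not enough for unrestricted design. Without our second condition on income, every optimal mechanism may need a nonconvex security (Proposition~\ref{prop:mlr}).

\subsection*{Related Literature}

Hansen (1985) and Riley (1988) show that contingent payments raise auction revenue; Skrzypacz (2013) surveys the subsequent work. Optimal auctions are known for particular payment forms. Liu (2016) treats equity with heterogeneous bidders, and Liu and Bernhardt (2021) obtain full extraction by combining securities with cash. Figueroa and Inostroza (2022) allow general securities with one agent, in a model driven by the principal's demand for liquidity. Ball and Pekkarinen (2026) allow general payments and many agents. Under their regularity condition, virtual surplus can be maximized pointwise and only local constraints bind. Neither property holds here.

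Several ingredients come from earlier work. Lemma~\ref{lem:step} is a linear form of the DKS steepness argument. The rent formula is a compounded version of the path formula of Rochet (1987). Assumption~\ref{as:income}(b) is the no-upward-crossing condition of Chade and Swinkels (2020), and we use it as they do, to preserve quasiconcavity. Costate variables like ours appear in Maskin and Riley (1984), and reading multipliers as flows that define virtual values follows Cai, Devanur, and Weinberg (2016). Our passage from finite to continuous type sets resembles that of Yang (2021), who proves that downward constraints suffice in quasilinear screening with increasing differences.

Nonlocal constraints in other screening problems are studied by Matthews and Moore (1987) and Araujo, Parra, and Vieira (2026). Andreyanov, Krasikov, and Suzdaltsev (2026) study asymmetric auctions with objectives that are nonlinear in winning probabilities. The main new steps here are the two-call construction and the comparison in Theorem~\ref{thm:rent}(b), which disposes of nonmonotone allocations.

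\section{Model}

\paragraph{Setting}
A principal sells one asset to agents $i=1,\dots,N$. Everyone is risk neutral, and the principal has no use for the asset. Agent $i$ privately knows his type $\theta_i\in\Theta_i=[\tl_i,\tu_i]$. Types are independent, with arbitrary distributions $F_i$.

If agent $i$ wins, he invests $X_i\in(0,\tu_i)$ and earns a publicly observed income between $0$ and $\bar\pi_i\le\infty$. Let $H_i(\pi|\theta_i)$ be the probability that income exceeds $\pi$, and let $H_{i,2}$ be its derivative in the type. Both functions are continuous and strictly positive on $(0,\bar\pi_i)\times\Theta_i$, and $\sup_{\theta_i}H_{i,2}(\cdot|\theta_i)$ is integrable. We label each type by its mean income, so
\[
\int_0^{\bar\pi_i}H_i(\pi|\theta_i)\de\pi=\theta_i,
\qquad
\int_0^{\bar\pi_i}H_{i,2}(\pi|\theta_i)\de\pi=1 .
\]
We drop the index $i$ when discussing one agent. Except in Proposition~\ref{prop:mlr}, we maintain the following assumption.

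\begin{as}[Ordered income]\label{as:income}
For each agent, (a) $H$ is log-supermodular, and (b) $H_2$ is log-supermodular.
\end{as}

\paragraph{Discussion}
Part (a) says that $\eta(\pi,\theta)=H_2(\pi|\theta)/H(\pi|\theta)$ is weakly increasing in $\pi$. It is implied by the likelihood-ratio order that DKS assume. Part (b) says that, at higher types, a marginal improvement is concentrated on higher incomes.

Both parts hold for \emph{multiplicative income}: $\pi=\theta\varepsilon$, where $\tl>0$, $\E[\varepsilon]=1$, and $\log\varepsilon$ has a positive, continuously differentiable, log-concave density on $\mathbb R$. Indeed, $H$ and $\theta H_2$ are then log-concave functions of $\log\pi-\log\theta$. This class includes the lognormal, gamma, and exponential families. Part (b) also holds whenever $H$ is affine in $\theta$, as when the type is a belief about a binary state.

\paragraph{Mechanisms}
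By the revelation principle, we consider direct mechanisms. A mechanism measurably maps each report profile to a lottery over outcomes. An outcome specifies at most one winner, a cash payment from every agent, and a security $S$, under which the winner pays $S(\pi)$.

\begin{cond}[Limited liability and double monotonicity]\label{cond:ll}
Cash payments are nonnegative, $S(0)=0$, and both $S(\pi)$ and $\pi-S(\pi)$ are weakly increasing.
\end{cond}

The \emph{call} with strike $k$ is $S(\pi)=(\pi-k)_+$. A \emph{two-call security} is $\alpha(\pi-k)_++(1-\alpha)(\pi-k')_+$ with $\alpha\in[0,1]$. Our solution uses no cash, so it remains optimal if agents cannot pay cash.

\section{Principal's program}

Averaging over the other agents' types and the principal's randomization, each report gives the agent a \emph{contract} $c=(Q,T,m)$. Here $Q$ is his winning probability, $T\ge0$ is his expected cash payment, and $m(\pi)\in[0,Q]$ is the derivative of $\pi\mapsto\E[\mathbf 1_{\text{win}}(\pi-S(\pi))]$. Type $\theta$ values this contract at
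\[
W_c(\theta)=\int_0^{\bar\pi}m(\pi)H(\pi|\theta)\de\pi-QX-T .
\]
Contracts form a convex set. The payoff $W_c(\theta)$ is affine in $c$, $1$-Lipschitz in $\theta$, and at most $Q(\theta-X)$. The \emph{call contract} $(Q,k)$, which has no cash, is worth $Qv(k,\theta)$, where
\[
v(k,\theta)=\int_0^kH(\pi|\theta)\de\pi-X .
\]
Each type $\theta>X$ has a unique break-even strike $k^0(\theta)\in[X,\bar\pi)$, defined by $v(k^0(\theta),\theta)=0$. It is continuous and strictly decreasing in $\theta$.

A \emph{menu} assigns a contract $c(\theta)$ to each type. It is \emph{admissible} if the rent $U(\theta)=W_{c(\theta)}(\theta)$ satisfies
\begin{equation}\tag{IC, IR}
U(\theta)\ge W_{c(\theta')}(\theta)\quad\text{and}\quad U(\theta)\ge0,\qquad\theta,\theta'\in\Theta .
\end{equation}
A profile $(Q_1,\dots,Q_N)$ of interim winning probabilities is \emph{feasible} if some allocation rule generates it.\footnote{Feasibility survives lowering the $Q_i$ and taking convex combinations. It also survives changes on null sets. If exactly one agent has an exceptional type, give him the asset with the desired probability and otherwise withhold it. If several do, withhold it.} The principal chooses admissible menus with feasible winning probabilities to maximize her revenue
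\begin{equation}\label{eq:rev}
\sum_{i=1}^N\E\big[Q_i(\theta_i)(\theta_i-X_i)-U_i(\theta_i)\big].
\end{equation}
Let $\MM$ be the set of weakly increasing functions $Q\colon\Theta\to[0,1]$ that vanish at all $\theta\le X$. Incentive compatibility does not force $Q$ to be monotone.

\section{Benchmarks}

\paragraph{Cash payments}
If securities are unavailable, the least rent that implements $Q\in\MM$ is $\int_{\tl}^\theta Q(s)\de s$. With a positive density $f$, the principal allocates by the ironed version of $\theta-X-(1-F(\theta))/f(\theta)$ (Myerson 1981). The associated payments satisfy Condition~\ref{cond:ll}.

\paragraph{Unlimited liability}
If the principal could make payments, she would reimburse $X$ and take all income. Every type would earn zero from every report, and she would collect the efficient surplus (Cr\'emer 1987). Condition~\ref{cond:ll} makes the winner recover his investment out of income. This is the source of his rent.

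\section{Solving for an optimal mechanism}

\subsection{Information rents}

For types $s<t$ and a strike $k\in(0,\bar\pi)$, let
\[
r(k,s,t)=\frac{H(k|t)}{H(k|s)}>1,\qquad b(k,s,t)=v(k,t)-r(k,s,t)\,v(k,s).
\]

\begin{lem}[One-step bound]\label{lem:step}
Every contract $c$ with winning probability $Q$ satisfies
\[
W_c(t)\ge r(k,s,t)\,W_c(s)+Q\,b(k,s,t).
\]
Equality holds for the call contract $(Q,k)$.
\end{lem}

Every admissible menu therefore satisfies
\begin{equation}\label{eq:step}
U(t)\ge r(k,s,t)\,U(s)+Q(s)\,b(k,s,t).
\end{equation}
A \emph{path} to $\theta$ consists of types $s_0<\dots<s_n=\theta$ and strikes $k_0,\dots,k_{n-1}$, where $n\ge0$. Define
\begin{equation}\label{eq:R}
R[Q](\theta)=\sup_{\text{paths to }\theta}\ \sum_{j=0}^{n-1}Q(s_j)\,b(k_j,s_j,s_{j+1})\prod_{l=j+1}^{n-1}r(k_l,s_l,s_{l+1}).
\end{equation}
We call the sum the \emph{value} of the path. Iterating \eqref{eq:step} and using $U\ge0$ gives $U\ge R[Q]$. As a supremum of linear functionals, $R[Q](\theta)$ is convex and positively homogeneous in $Q$, and lower semicontinuous under pointwise convergence. With $r=1$ and $b=t-s$, the formula would return Myerson's rent.

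The bound uses only downward constraints, and it treats each $\theta$ separately. Nevertheless it can be attained.

\begin{thm}[Least rents]\label{thm:rent}
Let $Q\in\MM$.
\begin{enumerate}[(a)]
\item There is an admissible menu with winning probabilities $Q$ and rents $R[Q]$ in which each type pays no cash and, upon winning, issues a two-call security.
\item If an admissible menu has winning probabilities $P$ with $\sup_{s\le\theta}P(s)\ge Q(\theta)$ for all $\theta$, then it gives every type $\theta$ at least $R[Q](\theta)$.
\end{enumerate}
\end{thm}

The construction proceeds upward through the types. Each type must be paid what he would get from his favorite lower contract. Paying him through a single call minimizes the temptation for higher types, but it may attract lower types. Assumption~\ref{as:income}(b) ensures that these concerns never arise together. If the call would attract lower types, then all higher types prefer the old contract to it anyway. A second strike then makes the new payoff curve tangent to the old one from below, so that it tempts nobody.

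\subsection{Optimal mechanism}

\begin{thm}[Optimal mechanism]\label{thm:main}
The concave program
\begin{equation}\tag{P}\label{P}
\max\ \sum_{i=1}^N\E\big[Q_i(\theta_i)(\theta_i-X_i)-R_i[Q_i](\theta_i)\big]
\quad\text{over feasible }Q\in\textstyle\prod_i\MM_i
\end{equation}
has a solution. For any solution $Q^*$, the following mechanism is optimal. The asset is allocated by a rule that generates $Q^*$. Nobody pays cash. The winner issues the two-call security that Theorem~\ref{thm:rent} assigns to his own report.
\end{thm}

To characterize the solutions of \eqref{P}, we add a standard assumption.

\begin{as}[Viable, continuous types]\label{as:types}
For each agent, $\tl>X$ and $F$ has a continuous, strictly positive density $f$ on $\Theta$.
\end{as}

Under this assumption there is no loss in restricting \eqref{P} to the set $\FF$ of feasible profiles of weakly increasing, right-continuous rules (Appendix~\ref{app:dual}). Let $K=[X,k^0(\tl)]$. Write $\rho=(r-1)/(t-s)$ and $\beta=b/(t-s)$. These functions extend continuously to $s=t$, where they equal $\eta(k,s)$ and
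\[
B(k,s)=v_2(k,s)-\eta(k,s)\,v(k,s).
\]
Let $U[s,t]=(U(t)-U(s))/(t-s)$, with $U[s,s]=U'(s)$. Then \eqref{eq:step} becomes
\begin{equation}\label{eq:norm}
U[s,t]-\rho(k,s,t)\,U(s)\ge Q(s)\,\beta(k,s,t).
\end{equation}
A \emph{flow} is a system of multipliers on these inequalities. Formally, it is a finite nonnegative measure $\Lambda$ on the compact set $Z=\{(k,s,t)\in K\times\Theta^2:s\le t,\ \beta\ge0\}$ such that
\begin{equation}\label{eq:flow}
\int_Z\big(\varphi[s,t]-\rho\,\varphi(s)\big)\de\Lambda=\E[\varphi(\theta)]
\quad\text{for all }\varphi\in C^1(\Theta)\text{ with }\varphi(\tl)=0 .
\end{equation}
Given a flow for each agent, the \emph{virtual surplus} is
\[
J(Q,\Lambda)=\sum_{i=1}^N\Big(\E[Q_i(\theta_i)(\theta_i-X_i)]-\int_{Z_i}Q_i(s)\,\beta_i\de\Lambda_i\Big).
\]
It is linear in $Q$, as in a cash auction.

\begin{thm}[Virtual values]\label{thm:dual}
Suppose that Assumption~\ref{as:types} holds.
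\begin{enumerate}[(a)]
\item For any flows $\Lambda$, admissible menus with winning probabilities $Q$ yield revenue at most $J(Q,\Lambda)$.
\item There are flows $\Lambda^*$ for which the optimal revenue equals $\max_{Q\in\FF}J(Q,\Lambda^*)$.
\item A profile $Q\in\FF$ solves \eqref{P} if and only if there are flows $\Lambda$ such that $Q$ maximizes $J(\cdot,\Lambda)$ over $\FF$ and, for each $i$, \eqref{eq:norm} binds $\Lambda_i$-almost everywhere at $U=R_i[Q_i]$.
\end{enumerate}
\end{thm}

The simplest flows weight only local constraints. Take a measurable strike schedule $\kappa\colon\Theta\to K$ with $B(\kappa(\theta),\theta)\ge0$, and define
\begin{align}
\lambda(\theta)&=\int_\theta^{\tu}f(t)\exp\Big(\int_\theta^t\eta(\kappa(x),x)\de x\Big)\de t,\label{eq:lambda}\\
\psi(\theta)&=\theta-X-B(\kappa(\theta),\theta)\,\frac{\lambda(\theta)}{f(\theta)}.\label{eq:psi}
\end{align}
We have $-\lambda'=f+\eta\lambda$ and $\lambda(\tu)=0$. Integration by parts shows that placing mass $\lambda(\theta)\de\theta$ on $(\kappa(\theta),\theta,\theta)$ gives a flow, which we call the \emph{flow of $\kappa$}. For such flows, $J=\sum_i\E[Q_i\psi_i]$.

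The virtual value $\psi$ differs from Myerson's in two ways. The factor $B$ measures the rent created locally by extra allocation when payment is by a call. The mass $1-F$ of higher types is replaced by the larger quantity $\lambda$, because rent compounds at rate $\eta$ as it is passed upward.

\subsection{Special cases}

We first determine when the second strike can be dropped.

\begin{cond}[Single crossing]\label{cond:sc}
$B(k^0(s),t)\ge0$ for all types $s,t$ with $X<s<t$.
\end{cond}

Wherever $v>0$, we have
\begin{equation}\label{eq:ratio}
\frac{\partial}{\partial k}\,\frac{v_2(k,\theta)}{v(k,\theta)}=-\frac{H(k|\theta)\,B(k,\theta)}{v(k,\theta)^2}.
\end{equation}
So Condition~\ref{cond:sc} is essentially the log-supermodularity of profits under which DKS construct their first-price equilibrium. It holds if $H$ is affine in the type, because $HB=Hv_2-H_2v$ is then constant in the type and $B(k^0(s),s)>0$. It fails for lognormal and exponential income if $\tl$ is below or sufficiently close to $X$, because $\eta(k,t)\to\infty$ as $k\to\infty$.

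\begin{thm}[One call]\label{thm:one}\leavevmode
\begin{enumerate}[(a)]
\item Under Condition~\ref{cond:sc}, each security in Theorem~\ref{thm:rent} can be taken to be a single call.
\item Suppose that Assumption~\ref{as:types} holds and every agent satisfies Condition~\ref{cond:sc}. Then $Q\in\FF$ solves \eqref{P} if and only if it maximizes $\sum_i\E[Q_i\psi_i]$ over $\FF$, with $\psi_i$ held fixed, for some schedules $\kappa_i\colon\Theta_i\to K_i$ in \eqref{eq:psi} satisfying
\[
Q_i(\theta_i)\,v_i(\kappa_i(\theta_i),\theta_i)=R_i[Q_i](\theta_i).
\]
\item If Condition~\ref{cond:sc} fails for an agent, then there are a distribution of his type and a rival for which no optimal mechanism has him pay only a single call determined by his report.
\end{enumerate}
\end{thm}

In part (b), Myerson's ironing applies. The asset goes to an agent with the highest ironed virtual value, if that value is positive, where virtual values are computed at the strikes that winners actually issue.

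Next, consider the \emph{first-price call auction with reserve type $a$}. Each agent abstains or names a strike no greater than $k^0(a)$. The lowest strike wins, and the winner issues that call. The next result does not need Condition~\ref{cond:sc}.

\begin{cor}[First-price auction]\label{cor:fpa}
Suppose that agents are symmetric, Assumption~\ref{as:types} holds, income is multiplicative, and $f/(1-F)$ is weakly increasing. There is $N_0\ge2$ such that for every $N\ge N_0$, a first-price call auction with a uniquely determined reserve type $a_N$ has an equilibrium that is optimal among all mechanisms.
\end{cor}

\subsection{Comparison with other contingent-payment auctions}

DKS rank securities using the likelihood-ratio order. One might expect the same order to make calls, or at least portfolios of calls, optimal among all mechanisms. It does not.

\begin{prop}[Limits of steepness]\label{prop:mlr}
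There is a two-agent environment with finitely many types and incomes, ordered by strictly monotone likelihood ratios, in which no optimal mechanism uses only cash and convex securities.
\end{prop}

In the example, one type's contract must deter a lower type and a higher type simultaneously. Assumption~\ref{as:income}(b) fails, and no convex security does both at the least rent.

The mechanism of Ball and Pekkarinen (2026) differs from ours in shape and in format. They cap the payment to save on audits, whereas we postpone it until the winner has been compensated for investing. Their optimum can be implemented in dominant strategies. Ours in general cannot, as the next result shows.

\subsection{Comparative statics}

\begin{cor}[Competition]\label{cor:cs}
In Corollary~\ref{cor:fpa}, suppose that $\eta$ is strictly increasing in income, and let $N\ge N_0$. Then $a_{N+1}\le a_N$, with strict inequality if $a_N>\tl$. Moreover, no optimal mechanism is dominant-strategy incentive compatible.
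\end{cor}

Competition lowers strikes, and lower strikes slow the compounding of rent. Serving the marginal type therefore becomes cheaper as bidders are added.

\section{Conclusion}

A seller who cannot reimburse the winner's investment needs only a pay-as-bid auction with two call options. The allocation solves a concave program, and its virtual values account for the compounding of rents. These virtual values are determined jointly with the auction, so they are generally not closed-form functions of the primitives. We have taken income to be public and exogenous. Combining limited liability with costly audits or hidden effort remains open.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:step}}

By direct computation,
\begin{multline*}
W_c(t)-rW_c(s)-Qb\\
=(r-1)T+\int_0^{\bar\pi}\big(m(\pi)-Q\mathbf 1_{\pi<k}\big)\big(H(\pi|t)-rH(\pi|s)\big)\de\pi .
\end{multline*}
By Assumption~\ref{as:income}(a), both factors in the integrand are nonpositive below $k$ and nonnegative above $k$. For the call contract, the right side is zero. \qed

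\subsection{Proof of Theorem \ref{thm:rent}}\label{app:rent}

\paragraph{Construction on a grid}
Fix $A=\{\theta_1<\dots<\theta_n\}\subset\Theta$ and write $Q_j=Q(\theta_j)$. We process the types in increasing order and maintain a \emph{stock} of call contracts. Initially it holds only the null contract, whose payoff is zero. A contract added at step $l$ is written $c_l=(Q_l,k_l)$, with payoff $W_l$.

If $Q_j=0$, assign the null contract. At the first $j$ with $Q_j>0$, assign $(Q_j,k^0(\theta_j))$ and add it to the stock, with the null contract as its \emph{parent}.

At each later step $j$, let $c_l$ be a stock contract that is best for $\theta_j$. Then $W_l(\theta_j)>0$ and $0<Q_l\le Q_j$. If $Q_l=Q_j$, assign $c_l$. Otherwise, for $w\in[0,Q_l]$, define $k(w)\in[k^0(\theta_j),k_l)$ by
\[
(Q_j-w)\,v(k(w),\theta_j)=(Q_l-w)\,v(k_l,\theta_j).
\]
The function $k(\cdot)$ is continuous. Consider the two-call contract with winning probability $Q_j$ and payoff $w\,v(k_l,\cdot)+(Q_j-w)\,v(k(w),\cdot)$. Let $\Delta_w$ be this payoff minus $W_l$. Then $\Delta_w(\theta_j)=0$ and
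\[
\Delta_w'(\theta)=(Q_j-Q_l)\int_0^{k(w)}H_2(\pi|\theta)\de\pi-(Q_l-w)\int_{k(w)}^{k_l}H_2(\pi|\theta)\de\pi .
\]
By Assumption~\ref{as:income}(b), $H_2(\pi|\theta)/H_2(k(w)|\theta)$ is weakly decreasing in $\theta$ for $\pi<k(w)$ and weakly increasing for $\pi>k(w)$. Hence
\begin{equation}\label{eq:qc}
\Delta_w'(\theta)/H_2(k(w)|\theta)\ \text{ is weakly decreasing in }\theta .
\end{equation}

\emph{Case 1: $\Delta_0'(\theta_j)\ge0$.} By \eqref{eq:qc}, $\Delta_0\le0$ on $[\tl,\theta_j]$. Assign the call contract $(Q_j,k(0))$ and add it to the stock, with parent $c_l$.

\emph{Case 2: $\Delta_0'(\theta_j)<0$.} Since $\Delta_{Q_l}'(\theta_j)>0$, some $w$ has $\Delta_w'(\theta_j)=0$. By \eqref{eq:qc}, $\Delta_w\le0$ on all of $\Theta$. Assign this two-call contract and leave the stock unchanged.

Every stock contract $c_j$ with parent $c_p$ satisfies
\begin{equation}\label{eq:parent}
Q_j>Q_p,\qquad W_j(\theta_j)=W_p(\theta_j),\qquad W_j\le W_p\text{ on }[\tl,\theta_j].
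\end{equation}
All strikes lie between $X$ and the break-even strike of the first type served. Let $U_A$ be the upper envelope, on $\Theta$, of the payoffs in the final stock. By \eqref{eq:parent}, an addition at step $j$ does not change the envelope on $[\tl,\theta_j]$. Thus each assigned contract has payoff at most $U_A$ everywhere, and equal to $U_A$ at its own type.

\paragraph{Two bounds}
First, $U_A\le R[Q]$. We argue by induction over the stock, starting from $0\le R[Q]$. If the parent of $c_j$ has payoff at most $R[Q]$, then $W_j\le R[Q]$ on $[\tl,\theta_j]$. For $t>\theta_j$, appending a step to the paths to $\theta_j$ gives
\[
R[Q](t)\ge r(k_j,\theta_j,t)\,R[Q](\theta_j)+Q_j\,b(k_j,\theta_j,t)\ge W_j(t),
\]
where the last inequality uses the equality case of Lemma~\ref{lem:step}.

Second, take an admissible menu with probabilities $P$ and rents $U$. Suppose that for each $\theta$ there is $s\le\theta$ with $P(s)\ge Q(\theta)$. We claim that $U_A\le U$, again by induction from $0\le U$. Suppose that the parent $c_p$ of $c_j$ satisfies $W_p\le U$. Choose $s\le\theta_j$ with $P(s)\ge Q_j>Q_p$. Some convex combination $c$ of $c_p$ and $c(s)$ has winning probability $Q_j$. It satisfies $W_c\le U$ everywhere. Since $W_{c(s)}(s)=U(s)\ge W_p(s)$, it also satisfies $W_c(s)\ge W_p(s)\ge W_j(s)$. Lemma~\ref{lem:step} with strike $k_j$ now gives, for $t>s$,
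\[
U(t)\ge W_c(t)\ge rW_c(s)+Q_jb\ge rW_j(s)+Q_jb=W_j(t).
\]
For $t\le s$, we have $W_j(t)\le W_p(t)\le U(t)$. This proves the claim.

\paragraph{Passing to the limit}
Take increasing grids $A_n$ that contain $\tl$ and $\tu$, and whose union is dense and contains every discontinuity of $Q$. The functions $U_{A_n}$ are uniformly bounded and $1$-Lipschitz. Along a subsequence they converge uniformly to some $U^*$, with $0\le U^*\le R[Q]$.

Fix $\theta$ and choose $\theta^n\in A_n$ with $\theta^n\to\theta$ and $Q(\theta^n)\to Q(\theta)$. The parameters $(\alpha,k,k')$ assigned to $\theta^n$ lie in the compact set $[0,1]\times[0,\bar\pi]^2$, and $v$ is continuous on $[0,\bar\pi]\times\Theta$, even if $\bar\pi=\infty$. A limit point gives a two-call contract with probability $Q(\theta)$ whose payoff $W$ satisfies
\[
|W(\theta)-U^*(\theta)|+\max_t\,(W(t)-U^*(t))_+=0 .
\]
The left side is measurable in $\theta$ and continuous in the parameters. By the measurable maximum theorem, the parameters can be chosen measurably. We obtain an admissible menu with rents $U^*$. Hence $U^*\ge R[Q]$, so $U^*=R[Q]$. This proves (a).

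For (b), the hypothesis of the second bound holds with $(1-\epsilon)Q$ in place of $Q$, for any $\epsilon\in(0,1)$. Passing to the limit gives $U\ge R[(1-\epsilon)Q]=(1-\epsilon)R[Q]$. Let $\epsilon\to0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Existence}
Take a maximizing sequence for \eqref{P}. Along a subsequence, the interim rules converge pointwise by Helly's theorem, and the allocation rules converge weak* in $L^\infty$. The limit profile is therefore feasible and lies in $\prod_i\MM_i$. By lower semicontinuity of $R_i$ and Fatou's lemma, it solves \eqref{P}. By Theorem~\ref{thm:rent}(a), the stated mechanism earns the value of \eqref{P}.

\paragraph{Optimality}
Take any admissible menus with feasible probabilities $P_i$ and rents $U_i$. Since $0\le U_i\le P_i\cdot(\theta_i-X_i)$, we have $P_i=0$ below $X_i$. Let $\bar P_i(\theta_i)=\sup_{s\le\theta_i}P_i(s)$ for $\theta_i>X_i$, and $\bar P_i(\theta_i)=0$ otherwise.

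Among feasible profiles with $Q_i\le\bar P_i$ almost everywhere for all $i$, choose $Q$ to maximize the surplus $\sum_i\E[Q_i\cdot(\theta_i-X_i)]$. A maximizer exists by weak* compactness. Its surplus is at least that of $P$, since $P$ becomes a candidate once each $P_i(X_i)$ is set to zero.

We show that each $Q_i$ is monotone up to null sets. Suppose that there are numbers $x,y$ and sets $I\subset[\tl_i,x)$ and $I'\subset(x,\tu_i]$ of positive probability, with $Q_i>y$ on $I$ and $Q_i<y$ on $I'$. With probability $\epsilon/F_i(I)$, replace a report in $I$ by a draw from $F_i(\cdot|I')$. With probability $\epsilon/F_i(I')$, replace a report in $I'$ by a draw from $F_i(\cdot|I)$. The distribution of $i$'s report is unchanged, and so are the other agents' interim rules and $\E[Q_i]$. The rule $Q_i$ strictly falls on $I$ and strictly rises on $I'$, so surplus strictly rises. The constraint still holds, because on $I'$ the increasing function $\bar P_i$ is at least the average of $Q_i$ over $I$. This is a contradiction.

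Letting $x$ and $y$ range over the rationals, we find that $\{(s,t):s<t,\ Q_i(s)>Q_i(t)\}$ is $F_i\otimes F_i$-null. Hence $Q_i$ agrees almost everywhere with $\tilde Q_i(\theta_i)=\operatorname{ess\,sup}_{s\le\theta_i}Q_i(s)$, where the essential supremum over a null set is zero. The profile $\tilde Q$ is feasible, $\tilde Q_i\in\MM_i$, and $\tilde Q_i\le\bar P_i$ everywhere. Theorem~\ref{thm:rent}(b) gives $R_i[\tilde Q_i]\le U_i$. So $\tilde Q$ has weakly higher surplus and weakly lower rents, and \eqref{eq:rev} is at most the value of \eqref{P}. \qed

\subsection{Proof of Theorem \ref{thm:dual}}\label{app:dual}

Let $Q^+\ge Q$ be the right-continuous version of $Q\in\MM$. Theorem~\ref{thm:rent} gives $R[Q^+]\ge R[Q]$. Conversely, $R[Q]$ is continuous and satisfies \eqref{eq:step}. Taking right limits in $s$ shows that it satisfies \eqref{eq:step} with $Q^+$, so $R[Q]\ge R[Q^+]$. Since $Q^+=Q$ almost everywhere, restricting \eqref{P} to $\FF$ is without loss.

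\paragraph{Properties of flows}
Given a flow $\Lambda$, spread the mass at each $(k,s,t)$ uniformly over $[s,t]$, leaving it at $s$ if $s=t$. Call the resulting measure $\ell$. Then $\int\varphi[s,t]\de\Lambda=\int\varphi'\de\ell$. By \eqref{eq:flow} and Fubini's theorem, $\ell$ has density
\begin{equation}\label{eq:density}
\lambda(x)=1-F(x)+\int_{\{s>x\}}\rho\de\Lambda .
\end{equation}
It follows that $\lambda(x)\le1+(\max_Z\rho)\int_x^{\tu}\lambda$. By Gr\"onwall's inequality, $\Lambda(Z)=\int\lambda$ is bounded uniformly over flows. The integrands in \eqref{eq:flow} are continuous, so flows form a weakly compact convex set.

The restriction of $\Lambda$ to $\{s=t\}$ has an $s$-marginal dominated by $\ell$, hence absolutely continuous. Therefore \eqref{eq:flow} extends to Lipschitz $\varphi$: approximate $\varphi'$ boundedly and almost everywhere by continuous functions.

\paragraph{Part (a)}
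The rent $U$ of an admissible menu is $1$-Lipschitz. It satisfies \eqref{eq:norm} for $s<t$, and for $s=t$ at every interior point of differentiability. Applying \eqref{eq:flow} to $U-U(\tl)$ gives
\begin{equation}\label{eq:weak}
\E[U]=U(\tl)\Big(1+\int\rho\de\Lambda\Big)+\int\big(U[s,t]-\rho\,U(s)\big)\de\Lambda\ \ge\int Q(s)\beta\de\Lambda .
\end{equation}
This proves (a). Since $R[Q](\tl)=0$, equality holds at $U=R[Q]$ exactly when \eqref{eq:norm} binds $\Lambda$-almost everywhere.

\paragraph{Flows recover the least rent}
We claim that, for $Q\in\MM$,
\begin{equation}\label{eq:tight}
\sup_\Lambda\int Q(s)\beta\de\Lambda=\E\big[R[Q](\theta)\big].
\end{equation}
Every step $(X,s,t)$ lies in $Z$, because $v(X,s)\le0$ and $v(X,\cdot)$ is increasing. Take a grid $A$ with $\theta_1=\tl$. We show by induction that there is a path from $\tl$ to $\theta_j$, with all steps in $Z$, whose value is at least $U_A(\theta_j)$.

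For $j=1$, use the empty path. If $j>1$ and the stock before step $j$ holds only the null contract, then $U_A(\theta_j)=0$; use the step $(X,\tl,\theta_j)$. Otherwise let $c_l$ be the stock contract selected at step $j$, with parent $c_p$. Append $(k_l,\theta_l,\theta_j)$ to the path to $\theta_l$. The value is at least $rU_A(\theta_l)+Q_lb=W_l(\theta_j)=U_A(\theta_j)$. Moreover, by Lemma~\ref{lem:step} and \eqref{eq:parent},
\[
rW_l(\theta_l)+Q_pb\le W_p(\theta_j)\le W_l(\theta_j)=rW_l(\theta_l)+Q_lb .
\]
Since $Q_p<Q_l$, we get $b\ge0$, so the step lies in $Z$.

For $\theta\notin A$, let $\theta_j$ be the nearest grid point below it and append $(X,\theta_j,\theta)$. This does not lower the value. Now give the $j$th step of the path to $\theta$ the mass $(s_{j+1}-s_j)\prod_{l>j}r(k_l,s_l,s_{l+1})$. Against this measure, the left side of \eqref{eq:flow} telescopes to $\varphi(\theta)$, and $Q(s)\beta$ integrates to the value of the path. Averaging over $\theta\sim F$ gives a flow with $\int Q(s)\beta\de\Lambda\ge\E[U_A]-\operatorname{mesh}(A)$. The grids of Appendix~\ref{app:rent}, together with \eqref{eq:weak}, yield \eqref{eq:tight}.

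\paragraph{Parts (b) and (c)}
We use the minimax theorem of Fan (1953) in the following form. Let $J$ be a real function on the product of a convex set and a compact convex Hausdorff set. If $J$ is concave in the first argument, and convex and lower semicontinuous in the second, then $\min\sup J=\sup\min J$.

For $Q\in\FF$, the function $Q_i(s)\beta_i$ is bounded and upper semicontinuous on $Z_i$. So $J(Q,\cdot)$ is weakly lower semicontinuous, and $J$ is affine in each argument. Hence
\[
\min_\Lambda\sup_{Q\in\FF}J(Q,\Lambda)=\sup_{Q\in\FF}\min_\Lambda J(Q,\Lambda)=V,
\]
where $V$ is the value of \eqref{P}, by \eqref{eq:tight}. Let $\Lambda^*$ attain the minimum on the left. For any solution $Q^*\in\FF$, part (a) gives $V\le J(Q^*,\Lambda^*)\le V$. This proves (b) and necessity in (c). Conversely, under the conditions in (c), the revenue from $Q$ equals $\max_\FF J(\cdot,\Lambda)$, which is at least $V$ by (a). \qed

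\subsection{Proof of Theorem \ref{thm:one}}\label{app:one}

\paragraph{Part (a)}
In the grid construction,
\begin{equation}\label{eq:test}
\Delta_0'(\theta_j)=W_l(\theta_j)\left(\frac{v_2(k(0),\theta_j)}{v(k(0),\theta_j)}-\frac{v_2(k_l,\theta_j)}{v(k_l,\theta_j)}\right).
\end{equation}
Every strike in $[k(0),k_l]$ equals $k^0(s)$ for some type $s\in(X,\theta_j)$. By \eqref{eq:ratio} and Condition~\ref{cond:sc}, Case 2 never occurs. Limits of call contracts are call contracts.

\paragraph{Part (b)}
We have $B\ge0$ on $K\times\Theta$: this is automatic where $v\le0$, and it is Condition~\ref{cond:sc} elsewhere. For $Q\in\MM$, let $\kappa\colon\Theta\to K$ agree with the strikes from part (a) wherever $Q>0$. The rent $U=R[Q]$ lies above each type's payoff curve and touches it at that type. Thus, almost everywhere,
\begin{equation}\label{eq:env}
U'=Q\,v_2(\kappa,\theta)=\eta(\kappa,\theta)\,U+Q\,B(\kappa,\theta).
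\end{equation}
So \eqref{eq:norm} binds under the flow of $\kappa$, and sufficiency follows from Theorem~\ref{thm:dual}(c).

This also shows that \eqref{eq:tight} holds with the supremum restricted to flows supported on $\{s=t\}$. These form a compact convex set, so the minimax argument gives minimizing flows $\Lambda^*$ of this kind. Fix an agent. His flow has $s$-marginal $\lambda(\theta)\de\theta$, with $\lambda>0$ below $\tu$ by \eqref{eq:density}. Let $\bar\eta(\theta)$ and $\bar B(\theta)$ be the conditional means of $\eta$ and $B$ given $s=\theta$. Let $\kappa(\theta)$ be the smallest strike in $K$ with $\eta(\kappa(\theta),\theta)=\bar\eta(\theta)$. Observe that
\begin{equation}\label{eq:Bmin}
B(k,\theta)=\min_{k'\in(0,\bar\pi)}\big\{v_2(k',\theta)-\eta(k,\theta)\,v(k',\theta)\big\},
\end{equation}
since the derivative in $k'$ is $H(k'|\theta)(\eta(k',\theta)-\eta(k,\theta))$. Taking $k'=\kappa(\theta)$ and averaging over $k$ gives $\bar B(\theta)\le B(\kappa(\theta),\theta)$. By \eqref{eq:density}, $-\lambda'=f+\bar\eta\lambda$ and $\lambda(\tu)=0$, so the flow of $\kappa$ has the same $\lambda$. It weakly lowers $J$ and is therefore also minimizing.

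Any solution $Q\in\FF$ thus maximizes $\sum_i\E[Q_i\psi_i]$ for these schedules, with \eqref{eq:norm} binding. For almost every type with $Q(\theta)>0$, this means that the strike he issues attains the minimum in \eqref{eq:Bmin} at $k=\kappa(\theta)$. That strike therefore has the same $\eta$ and $B$ as $\kappa(\theta)$, and we may substitute it for $\kappa(\theta)$.

\paragraph{Part (c)}
Suppose that $B(k,t)<0$, where $k=k^0(s)$ and $X<s<t$. By continuity we may take $t<\tu$, and choose $t'>t$ and $k'\in(k^0(t),k)$ with $B<0$ on $[k',k]\times[t,t']$. Choose $\gamma<1$ so close to $1$ that, for $\theta\in\{t,t'\}$, the solution $k_\theta$ of $v(k_\theta,\theta)=\gamma v(k,\theta)$ lies in $[k',k)$. Run the grid construction on $\{s,t,t'\}$ with probabilities $(\gamma,1,1)$. By \eqref{eq:ratio} and \eqref{eq:test}, Case 2 occurs at $t$ and at $t'$. So each of the three types $\theta$ gets rent $\gamma v(k,\theta)$.

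Give these types positive probabilities $p_s,p_t,p_{t'}$, with the last two so small that
\[
\psi_s=s-X-\big(p_tv(k,t)+p_{t'}v(k,t')\big)/p_s>0 .
\]
The rival's mean income net of investment is $y\in(s-X,t-X)$ with probability $1-\gamma$, and negative otherwise.

In any mechanism, \eqref{eq:step} gives $U(\theta)\ge Q(s)v(k,\theta)$ for $\theta>s$. Revenue is therefore at most
\[
p_sQ(s)\psi_s+p_tQ(t)(t-X)+p_{t'}Q(t')(t'-X)+y\Pr(\text{rival wins}),
\]
and the rival can win only with his high type. Since $0<\psi_s<y<t-X$, this bound is maximized only with $Q=(\gamma,1,1)$. The maximum is attained by the menu just constructed, with the rival issuing his break-even call. (Types outside the supports choose their favorite report or abstain.) So every optimal mechanism has these probabilities and rents.

Suppose that $t$ and $t'$ each pay a single call. Both win surely, so incentive compatibility forces a common strike, which must be $k_t$. The function $v(k_t,\cdot)-\gamma v(k,\cdot)$ is zero at $t$ with negative derivative. By \eqref{eq:qc}, it is negative at $t'$. Type $t'$ then gets less than $\gamma v(k,t')$, a contradiction. \qed

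\subsection{Proof of Corollary \ref{cor:fpa}}

For $a\in\Theta$, let $Q_a=F^{N-1}\mathbf 1_{\theta\ge a}$ and $U_a=R[Q_a]$. Let $u=U_a/F^{N-1}$, with $u(\tl)=0$. Then $u=0$ on $[\tl,a]$. Comparing with cash rents gives
\begin{equation}\label{eq:u}
0\le u(\theta)\le F(\theta)^{1-N}\int_{\tl}^\theta F^{N-1}\le\frac{F(\theta)}{N\min f}.
\end{equation}
All thresholds for $N$ below are independent of $a$.

\paragraph{Single calls}
Let $\delta=\min v_2\in(0,1)$ and $L=\max\eta$, both over $K\times\Theta$. Then $B\ge0$ wherever $v\le\delta/L$. Take $N$ so large that $u\le\delta^2/L$. In the grid construction, $U_A\le U_a$, so $v(k(0),\theta_j)\le\delta^2/L$. If $v(k_l,\theta_j)\le\delta/L$, then \eqref{eq:test} is nonnegative by \eqref{eq:ratio}. Otherwise, the first ratio in \eqref{eq:test} is at least $L/\delta$ and the second is at most $L/\delta$. So Case 2 never occurs.

Hence $U_a$ is implemented by single calls. Define $\kappa\colon\Theta\to K$ by $v(\kappa(\theta),\theta)=u(\theta)$, so that $\kappa=k^0$ on $[\tl,a]$. Then \eqref{eq:env} holds, and $0<B(\kappa(\theta),\theta)\le1$. Above $a$, the rule $Q_a$ is strictly increasing and rents are positive, so incentive compatibility makes $\kappa$ strictly decreasing. Bidding $\kappa(\theta)$ above $a$ and abstaining below $a$ is thus an equilibrium of the first-price call auction.

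\paragraph{Increasing virtual values}
Above $a$,
\begin{equation}\label{eq:ode}
u'=v_2(\kappa,\theta)-(N-1)\,u\,f/F .
\end{equation}
By \eqref{eq:u}, $u$ is Lipschitz uniformly in $N$ and $a$. So is $\kappa$, because $H$ is bounded away from zero on $K\times\Theta$. Differentiating $B=v_2-\eta u$ and using $u'=v_2+H\kappa'$ gives, almost everywhere,
\[
\frac{\mathrm d}{\mathrm d\theta}B(\kappa(\theta),\theta)=v_{22}-\eta v_2-u\,\frac{\mathrm d}{\mathrm d\theta}\eta(\kappa(\theta),\theta).
\]
Here $v_{22}\le0$, since $v+X=\E[\min\{\theta\varepsilon,k\}]$. The product $\eta v_2$ is bounded away from zero, and the last term is $O(1/N)$. So $B(\kappa(\theta),\theta)$ is decreasing for large $N$.

Next, $\eta(k,\theta)=h(\log k-\log\theta)/\theta$, where $h$ is the weakly increasing hazard rate of $\log\varepsilon$. Hence $\eta(\kappa(\theta),\theta)$ is decreasing. By \eqref{eq:lambda},
\[
\frac{\lambda(\theta)}{1-F(\theta)}=\E\Big[\exp\int_\theta^t\eta(\kappa(x),x)\de x\ \Big|\ t>\theta\Big],\qquad t\sim F .
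\]
This ratio is weakly decreasing, because the hazard rate condition makes $t-\theta$ stochastically decreasing in $\theta$. So $B\lambda/f$ is the product of the nonnegative, weakly decreasing functions $B$, $\lambda/(1-F)$, and $(1-F)/f$. The virtual value $\psi_a$ defined by $\kappa$ is therefore strictly increasing.

\paragraph{The reserve}
Subtract \eqref{eq:norm} for $U_{a'}$ from \eqref{eq:env} for $U_a$, using the strikes of $U_a$ in both. This gives $(U_a-U_{a'})'\le\eta\,(U_a-U_{a'})+|Q_a-Q_{a'}|$. By Gr\"onwall's inequality and symmetry, $U_a$ is continuous in $a$. So is
\[
g_N(a)=\psi_a(a)=a-X-v_2(k^0(a),a)\,\lambda(a)/f(a).
\]
Since $g_N(\tu)>0$, either $g_N(\tl)\ge0$ or $g_N$ has an interior zero. Let $a$ be any zero of $g_N$, or $\tl$ if $g_N(\tl)\ge0$. Then the auction gives the asset to the agent with the highest nonnegative $\psi_a$. It maximizes $J$ over all feasible profiles, and its revenue equals $J$ by \eqref{eq:env}. By Theorem~\ref{thm:dual}(a), it is optimal. Every optimal mechanism must also maximize this $J$, so it has the same allocation almost surely. In particular, there is exactly one such $a$, which is $a_N$. \qed

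\subsection{Proof of Proposition \ref{prop:mlr}}

Agent 1 has four types. Their distributions over the incomes $(0,1,2,3)$ are
\begin{gather*}
(.95,\,.04,\,.009,\,.001),\qquad(.35,\,.30,\,.25,\,.10),\\
(.25,\,.25,\,.25,\,.25),\qquad(.10,\,.25,\,.30,\,.35).
\end{gather*}
Consecutive likelihood ratios are strictly increasing. Let $H^j$ list type $j$'s probabilities of income at least $1$, $2$, and $3$. A contract has slopes $m\in[0,Q]^3$ and is worth $m\cdot H^j-QX-T$. Let $X=.06098$. The lowest type has mean $.061$ and break-even strike $2.98$. The rival's net value is $1/2$ or negative, with equal probability; his two income distributions can be any likelihood-ratio ordered pair with these net values.

Make the three high types sufficiently rare. Lemma~\ref{lem:step} uses only the ordering in Assumption~\ref{as:income}(a), so the revenue bound of Appendix~\ref{app:one} applies with $\gamma=1/2$. Attaining it requires $Q=(1/2,1,1,1)$ and $U_j=m^0\cdot H^j-X/2$, where $m^0=(.5,.5,.49)$.

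The bound is attainable. Give the lowest type the slopes $m^0$, and give all other types the slopes $m^0+X(3,-5,3)\in[0,1]^3$, with no cash. The product $(3,-5,3)\cdot H^j$ equals $1/2$ for $j=2,3,4$ and $.103$ for $j=1$. So this menu is admissible and has the required rents.

In any optimal mechanism, write type 3's slopes as $m^0+d$. His rent and the incentive constraints of types 2 and 4 give
\[
d\cdot H^3=X/2+T\ge\max\{d\cdot H^2,\ d\cdot H^4\}.
\]
Hence $(2,3,3)\cdot d\ge0\ge(3,3,2)\cdot d$, which implies $d_3\ge d_1$. If all securities were convex, the slopes would be weakly decreasing, so that $d_2\le d_1\le d_3\le d_2+.01$. Then $(3,3,2)\cdot d\le0$ forces $d_2\le0$, and every coordinate of $d$ is at most $.01$. This gives $d\cdot H^3\le.015<X/2$, a contradiction. \qed

\subsection{Proof of Corollary \ref{cor:cs}}

Fix $a\in(\tl,\tu)$, and let $u_N$ denote the function $u$ with $N$ agents. At a fixed type, $v_2$ is a Lipschitz function of $v$, with slope $\eta\le L$. By \eqref{eq:ode}, $d=u_N-u_{N+1}$ satisfies $d(a)=0$ and $d'=\chi d+u_Nf/F$ for some bounded function $\chi$. So $d>0$ above $a$. Adding an agent thus strictly lowers the strikes above $a$, and with them $\eta$ and $\lambda(a)$. Therefore $g_{N+1}>g_N$ on $(\tl,\tu)$, and $g_{N+1}(\tl)\ge g_N(\tl)$ by continuity. If $a_N=\tl$, then $a_{N+1}=\tl$. If $a_N>\tl$, then $g_{N+1}(a_N)>0$, and uniqueness gives $a_{N+1}<a_N$.

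In any optimal mechanism, \eqref{eq:norm} binds under the flow of $\kappa$. Thus the contract of almost every type $\theta$ satisfies
\[
\eta(\kappa,\theta)\,T+\int\big(m(\pi)-Q\mathbf 1_{\pi<\kappa}\big)\big(\eta(\pi,\theta)-\eta(\kappa,\theta)\big)H(\pi|\theta)\de\pi=0 .
\]
Since $\eta$ is strictly increasing in income, $T=0$ and $m=Q\mathbf 1_{\pi<\kappa}$. Retained slopes lie in $[0,1]$, so the winner almost surely issues the call with strike $\kappa(\theta)$. The outcome therefore agrees with that of the first-price auction at almost every profile. A winner who knew the other reports would gain by lowering his own report while still winning. \qed

\end{document}
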